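\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tur}[2]{\mathrm{TUR}_{#1}(#2)}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\nxt}{\mathrm{next}}

\begin{document}
\title{On Turedo Universality in Two and Three Dimensions:\\ a Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A turedo is a Turing machine on a grid whose head never returns to a cell it has left, and which reads the cells within a fixed radius.
  Nalin and Theyssier proved that, under liberal simulations, one 3D turedo of radius 1 simulates all 3D turedos of all radii, whereas some 2D turedo of radius 2 has no simulator of radius 1.
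  We give simpler, self-contained proofs of both statements.
  In dimension 3, the simulator carries a tape by means of a single zigzag and follows one route, the same for every simulated cell up to translation, whose corners are in general position.
  In dimension 2, the simulated turedo draws a wall before it reads its input, and the pigeonhole principle does the rest.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Models of molecular self-assembly compute by adding matter that they can never remove.
A basic question about such a model is whether it is \emph{intrinsically universal}, that is, whether one of its systems reproduces all the others up to a change of scale.
For tile assembly the answer is positive \cite{DLPSSW}, but it is sensitive to the binding rules and to geometric constraints \cite{MPSTWW,HKPS}.
This paper concerns the same question for a sequential model of growth.

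\textbf{Turedos.}
Turedos were introduced in \cite{PSST} as a high-level language for oritatami systems, a model of RNA folding.
At each step the head inspects the cells within distance $r$, the \emph{radius}, writes a permanent letter, and moves to an empty adjacent cell.
In the plane, its own trail is thus an obstacle to moving and, when $r=1$, to seeing.

\textbf{Simulations and universality.}
Nalin and Theyssier \cite{NT} compare turedos through simulations in which a cell becomes a block and a step becomes a fixed number of steps.
Their main result is a dichotomy for the most permissive of their notions, liberal simulation: radius 1 suffices for universality in dimension 3, and it does not in dimension 2.
We know of no proof other than theirs.

Their positive result \cite[Corollary~1]{NT} composes two constructions.
The first reduces the radius to 1, using $8r^3$ colors of blocks, a nested system of tubes for these colors, a depth-first exploration and an Eulerian writing path.
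The second is universal for radius 1.
It lays data out in crosses on the faces of a block and moves them around a skeleton in four phases, by zigzags of several shapes.
Their negative result \cite[Theorem~3]{NT} uses a turedo that copies a word over a corridor and later walks down that corridor.
The resulting barrier depends on the word, which they handle with a lemma on Kolmogorov complexity.

\textbf{Our contributions.}
We recall the definitions in Section~\ref{sec:def} and then prove the whole dichotomy, using no result of \cite{NT}.
\begin{enumerate}
\item Some 2D turedo of radius 2 is liberally simulated by no 2D turedo of radius 1 (Theorem~\ref{thm:2D}, Section~\ref{sec:sep}).
  Our turedo draws the barrier \emph{first}.
  Many inputs then share the same barrier, and it is enough to compare two runs.
\item Some 3D turedo of radius 1 liberally simulates every 3D turedo (Theorem~\ref{thm:3D}, Section~\ref{sec:univ}).
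  There is one construction instead of two, with no colors and no layout of tables inside blocks.
  One zigzag does all the carrying, turning and computing (Lemma~\ref{lem:robot}), and one general position argument excludes all collisions (Lemma~\ref{lem:hop}).
  We also verify two requirements left implicit in \cite{NT}: all simulated steps take exactly the same time, and blocked orbits are decoded correctly.
\end{enumerate}

Several ideas are borrowed.
From \cite{NT} we keep the view of a trail as a barrier that radius 2 can read over, and the plan of carrying a transition table and visiting nearby blocks along disjoint paths.
The comparison of two runs is a crossing sequence argument \cite{Hennie}, akin to the window movie lemma of \cite{MPSTWW}.
Running a Turing machine by zigzags is standard (see \cite{CFS,PSST}), and data that travel with their own routing instructions appear in \cite{HKPS}.
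Lemma~\ref{lem:hop} adapts the diagonal and general position layouts of orthogonal graph drawing \cite{ESW,Wood}.
Section~\ref{sec:disc} says which results of \cite{NT} our arguments do not cover.

\section{Definitions}
\label{sec:def}

The definitions are those of \cite{NT}.
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$ and let $B_d(r)$ be the $\ell^1$-ball of radius $r$.
All other distances are measured in the maximum norm.
A \emph{path} is a sequence of cells in which consecutive cells differ by some $\pm e_i$.

\begin{definition}[Turedo]
  A turedo $T=(A,Q,\delta)$ of dimension $d$ and radius $r$ consists of a finite alphabet $A$ containing the blank $\bot$, a finite state set $Q$, and a map
  \[\delta:Q\times A^{B_d(r)}\to Q\times(A\setminus\{\bot\})\times B_d(1).\]
  It acts on global states $(c,z,q)\in A^{\Z^d}\times\Z^d\times Q$ by a map $F_T$.
  Let $(q',a,\mu)$ be the value of $\delta$ on $q$ and the pattern of $c$ around $z$.
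  If $c(z)=c(z+\mu)=\bot$, then $F_T$ writes $a$ at $z$, moves the head to $z+\mu$ and sets the state to $q'$.
  Otherwise $F_T$ changes nothing and $T$ is \emph{blocked}.
\end{definition}

We write $\tur{d}{r}$ for the set of these turedos.
The null move $\mu=0$ is allowed, and it blocks the turedo at the next step.
The \emph{domain} of a global state consists of the head position and the non-blank cells.
A \emph{seed} is a global state with finite domain.

A block size $b\in\N_+^d$ partitions $\Z^d$ into \emph{blocks}.
Block $z$ is the box $b\otimes z+\prod_i[0,b_i-1]$, where $\otimes$ is the coordinatewise product.

\begin{definition}[Liberal simulation]
  A \emph{block encoding} of $T=(A,Q,\delta)$ in $T'$ consists of a block size and two partial surjective maps.
  The map $\alpha$ sends the content of a block to a letter of $A$, and sends the blank block to $\bot$.
  The map $\beta$ sends the content of a block, together with a head position in it and a state of $T'$, to an element of $Q\times A$.
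  A global state of $T'$ is decoded by applying $\beta$ to the block of the head and $\alpha$ to all other blocks; the decoded head position is the index of the block of the head.
  This defines a partial map $\Gamma$.

  We write $T\le T'$, and say that $T'$ \emph{liberally simulates} $T$, if there are a block encoding and $k\in\N_+$ with the following property.
  For every seed $\sigma$ of $T$ there is a seed $\sigma'$ of $T'$ whose domain meets exactly the blocks indexed by the domain of $\sigma$, and such that
  \[\Gamma\bigl(F_{T'}^{kt}(\sigma')\bigr)=F_T^t(\sigma)\qquad\text{for all }t\in\N.\]
\end{definition}

\section{The Separation Result: Wall First, Word Later}
\label{sec:sep}

We use one classical fact about the plane.
In a rectangle of $\Z^2$, every path from the left side to the right side shares a cell with every path from the bottom side to the top side.

\begin{theorem}\label{thm:2D}
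  There is $T_2\in\tur{2}{2}$ such that $T_2\not\le T$ for all $T\in\tur{2}{1}$.
\end{theorem}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.45]
    \fill[gray!15] (-1.5,1.5) rectangle (16.5,5.5);
    \foreach \x/\y in {0/0,0/1,0/2,0/3,0/4,0/5,1/6,7/7}{
      \draw[fill=red!25] (\x-.5,\y-.5) rectangle +(1,1);}
    \foreach \x/\y in {0/0,0/5,1/6,7/7}{\node at (\x,\y) {\scriptsize\#};}
    \foreach \y in {1,2,3,4}{\node at (0,\y) {\scriptsize$u_{\y}$};}
    \draw[line width=2pt,blue] (7,1)--(7,6);
    \fill[blue] (7,1) circle (.22);
    \draw[thick,->] (7,6)--(2,6)--(2,0)--(4,0)--(4,5)--(6,5)--(6,0)--(8,0)
      --(8,5)--(10,5)--(10,0)--(12,0)--(12,5)--(14,5)--(14,0)--(15,0);
    \node at (0,-1.2) {\small$0$};
    \node at (7,-1.2) {\small$g$};
    \node at (14,-1.2) {\small$2g$};
  \end{tikzpicture}
  \caption{\label{fig:wall}The run of $T_2$ for $g=7$ and $n=4$. The seed letters are red and the wall is blue. The shaded rows correspond to the rectangle $K$.}
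\end{figure}

\begin{proof}
  The alphabet of $T_2$ is $\{\bot,0,1,\#\}$.
  For a positive integer $g\equiv3\pmod4$ and a word $u\in\{0,1\}^n$, consider the following seed (Figure~\ref{fig:wall}).
  Column $0$ holds $\#u\#$ in rows $0,\dots,n+1$, the cells $(g,n+3)$ and $(1,n+2)$ hold $\#$, and the head is at $(g,1)$.
  From this seed, $T_2$ does the following.
  \begin{itemize}
  \item It goes north until the cell ahead is occupied. This draws the \emph{wall} and brings the head to $(g,n+2)$ at time $n+1$.
  \item It goes west until the cell ahead is occupied, and steps south to $(2,n+1)$.
  \item It zigzags forever through the columns $2,4,6,\dots$, starting downwards.
    In these columns it writes the letter found two cells to its left.
    On copying the second $\#$ of a column, it moves two cells east and reverses direction.
  \end{itemize}
  All other visited cells receive $\#$.
  Since $g\equiv3\pmod4$, the zigzag crosses column $g$ in row $0$, under the wall.
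  So $T_2$ is never blocked, and every even column receives a copy of $u$.

  Suppose that $T_2\le T$ with $T\in\tur{2}{1}$, block size $b$ and time factor $k$.
  Fix $g>k+1$ as above; only $n$ will vary.
  For each $u\in\{0,1\}^n$ choose a simulating seed of $T$.
  Its run is never blocked, so it visits no cell twice.
  Between times $kt$ and $k(t+1)$, its head is within distance $k$ of the block where $T_2$ stands at time $t$.

  Let $t_1=O(n)$ be the time at which $T_2$ enters column $2g+1$, and put $\tau=kt_1$ and $\tau_0=k(n+1)$.
  The seed of $T$ and its head positions up to time $\tau$ lie in the union of the blocks indexed by $[-k,2g+1+k]\times[-k,n+3+k]$.
  Split this union into the rectangle $K$ formed by block rows $2,\dots,n+1$ and the remainder $E$.
  The size of $E$ does not depend on $n$.

  The \emph{record} of $u$ lists the initial letters in $E$ and, for each cell of $E$ visited by time $\tau$, the time of the visit, the head state and the pattern seen.
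  There are at most $(C\tau)^{|E|}$ records, for a constant $C$, and this is polynomial in $n$.
  So for large $n$ two words $u\ne u'$ have the same record.
  We compare their runs.

  Both heads start at the same cell of $E$ in the same state, and the two seeds differ only in the part of block column $0$ that lies in $K$.
  Until time $\tau_0$ the heads stay within distance $k$ of block column $g$.
  As $g>k+1$, they stay strictly between block columns $0$ and $2g$, and they never see block column $0$.
  Hence until time $\tau_0$ they follow the same path $\rho$, in the same states, and write the same letters.
  This path starts below $K$ and ends above it.

  Let $V$ be the set of cells joined to the left side of $K$ by a path in $K\setminus\rho$.
  The part of block column $0$ in $K$ lies in $V$.
  Block column $2g$ does not meet $V$, since otherwise a path in $K\setminus\rho$ would join the left and right sides of $K$.

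  \begin{claim}
    At every time $t\in[\tau_0,\tau]$ the two configurations agree outside $V$, and either both heads are in $V$ or they have the same position and state.
  \end{claim}

  This holds at time $\tau_0$.
  Assume it at some time $t<\tau$.
  If both heads are in $V$, they write only in $V$.
  As $\rho$ is occupied, each of them moves to a cell of $V$ or of $E$.
  If one enters $E$, the common record puts the other on the same cell in the same state.
  Otherwise both remain in $V$.

  In the other case the heads are in the same state on the same cell $z\notin V$.
  If $z\in E$, they see the same pattern, by the record.
  If not, then $z\in K\setminus(V\cup\rho)$, so no neighbor of $z$ is in $V$, and again they see the same pattern.
  They therefore make the same transition, which proves the claim.

  At time $\tau$ the two configurations thus agree on block column $2g$.
  But $\alpha$ decodes this column as $\#u\#$ in one run and as $\#u'\#$ in the other, a contradiction.
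\end{proof}

\section{The Universality Result}
\label{sec:univ}

We first build a fixed turedo $U$ that can impersonate any finite automaton walking on a certain graph without revisiting a vertex.
It then remains to find a suitable walk for each simulated turedo.

\subsection{Have Tape, Will Travel}
\label{sec:robot}

Let $G$ be the following graph on $\Z^3$.
An edge of \emph{kind} $i$ joins $v$ to $v+e_i$.
All edges of kind 1 are present, those of kind 2 are present when $v_1$ is even, and those of kind 3 when $v_1$ is odd.
We draw $G$ in space by the linear map
\[\varphi(v)=(2v_1,\;2v_2+2v_3,\;v_3),\]
and regard the third axis as vertical.
Edges of kinds 1 and 2 are drawn flat, and edges of kind 3 are ramps.
Seen from above, the drawing is a square grid.
By the parity condition, \emph{edges over the same side of a grid square are vertical translates of each other}.
The vertex \emph{below} $v$ is $v+e_2-e_3$, which is drawn at $\varphi(v)-e_3$.

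A \emph{robot} has a finite state set $S$, a map $\nxt:S\times\{0,1\}\to S$, and an instruction $\ins(s)$ for each $s\in S$.
An instruction is one of the following: move by $\pm e_i$; move by $\pm e_1$ and \emph{mark} the vertex reached; halt.
At vertex $v$ in state $s$, the robot reads the bit $x$ telling whether the vertex below $v$ is marked, executes $\ins(s)$ and, unless it has halted, takes state $\nxt(s,x)$.
Finitely many vertices may be marked initially.
A run is \emph{legal} if it uses only edges of $G$, visits no vertex twice and visits no initially marked vertex.

For a scale $m$, the \emph{slot} of a vertex $v$ is the column of $m$ cells going up from $m\varphi(v)$.

\begin{lemma}\label{lem:robot}
  There is $U\in\tur{3}{1}$, with a distinguished letter $\star$, such that every robot admits a scale $m$, head states $q_s$ and distinct words $w_s$ of length $m-3$ without blanks $(s\in S)$ with the following property.
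  Say that $U$ is \emph{docked} at $(v,s)$ if its head is at $m\varphi(v)$ in state $q_s$ and the cells just above it spell $w_s$.
  Given a legal run, start $U$ docked at its initial vertex and state, with $\star$ in the top cell of the slot of each marked vertex and blanks elsewhere.
  Then:
  \begin{itemize}
  \item $U$ docks at the successive vertices and states of the run, and is blocked there if the robot halts;
  \item the time spent on an edge depends only on $m$ and on the kind of the edge;
  \item at each docking, the top cell of the slot of a vertex holds $\star$ if and only if that vertex is marked.
  \end{itemize}
\end{lemma}

\begin{proof}
  \emph{Computing by passes.}
  Fix a one-tape Turing machine for table look-up.
  Its tape describes a robot and a state $s$, and its initial state holds a bit $x$.
  It replaces $s$ by $s'=\nxt(s,x)$, erases its scratch work, returns to its first cell and halts in a state that names $\ins(s')$.
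  For a given robot there are finitely many such computations.
  Choose $n$ so that each takes at most $n$ steps and $n-2$ cells, and put $m=n+2$.
  Let $w_s$ be the initial tape for $s$, padded to $n-2$ letters, with a flag for the machine's head on the first letter, and followed by an end marker $\dashv$.
  With a second end marker in front we get a word ${\vdash}w_s$ of length $n$.

  Consider a finite control that passes over this word alternately forwards and backwards, rewriting each letter as it reads it.
  It can run the machine at a rate of at least one step per round trip, by making right moves during forward passes and left moves during backward passes.
  On a second track it crosses out one more letter per round trip.
  Once it has crossed out $\dashv$, it spends two further round trips erasing the crosses.
  It thus turns ${\vdash}w_s$ into ${\vdash}w_{s'}$ in exactly $m$ round trips, after which it knows that it has finished and knows $\ins(s')$.
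  This control does not depend on the robot.

  \emph{Passes in space.}
  Suppose that the word stands in a vertical column, and that the head of $U$ is at one end of it, about to write the end marker.
  A pass in a horizontal direction $h$ with \emph{delay} $p\in\{1,2\}$ goes as follows.
  The head writes the marker, steps by $h$ and runs vertically alongside the old word.
  In each of its first $n$ cells it reads the adjacent old letter and feeds it to the control.
  It holds the resulting letter in its state and writes it $p$ cells further on.
  The first $p$ cells receive a filler letter.
  The pass takes $n+p$ steps and leaves the head at the far end of the new word, ready for the next pass.
  The word has moved by $h$, and by $p$ cells in the direction of the pass.
  This needs only radius 1 and finitely many states.

  The state $q_s$ records just $\ins(s)$.
  If this instruction is to halt, $U$ tries to move up and is blocked.
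  Otherwise $U$ sets $x=1$ if the cell under its head holds $\star$, and $x=0$ if not.
  It then makes the $m$ round trips, each an upward pass followed by a downward pass, with the parameters below.
  The filler is $\star$ for a marking instruction and another letter otherwise.
  The last three columns of the table give the heights occupied in one round trip, if the word starts at heights $[0,n-1]$.
  \[
  \begin{array}{c|c|c||c|c|c}
    \text{move}&h&\text{delays}&\text{upward pass}&\text{downward pass}&\text{new word}\\\hline
    \pm e_1,\ \pm e_2&\text{the move}&2,2&[0,m-1]&[0,m-1]&[0,n-1]\\
    +e_3&+e_2&2,1&[0,m-1]&[1,m-1]&[1,n]\\
    -e_3&-e_2&1,2&[0,m-2]&[-1,m-2]&[-1,n-2]
  \end{array}
  \]
  After $m$ round trips the word has been displaced by $m\varphi(\text{move})$, so $U$ is docked at the next vertex and state.
  This takes $2m^2$ steps for kinds 1 and 2, and $2m^2-m$ steps for kind 3.

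  \emph{No collisions.}
  Consider an edge from $v$ to $v+e_i$.
  Let $h$ be the direction in the table for the move $+e_i$, and let $\varepsilon$ be $1$ if $i=3$ and $0$ otherwise.
  For $0\le j\le 2m$, take the column of $m$ cells going up from
  \[m\varphi(v)+jh+\varepsilon\lfloor j/2\rfloor e_3 .\]
  The first and last columns are the slots of the two ends, and we call the others the slots of the edge.
  Whichever way the edge is traversed, the table shows that the passes lie in the successive slots of the edge, and that the last pass lies in the slot of the vertex reached.
  Two slots on the same vertical line belong to two vertices, or to two edges over the same side of a grid square.
  They therefore differ by a nonzero multiple of $me_3$ and are disjoint.
  In a legal run, $U$ thus enters only blank slots.

  Finally, the top cell of the slot of a vertex can be written only during the pass that reaches this vertex.
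  It can only receive a filler, and it does receive one if the edge has kind 1.
  So it holds $\star$ exactly when the vertex is marked.
  The cell under a docked head is the top cell of the slot of the vertex below, so $U$ reads the same bit as the robot.
\end{proof}

\subsection{General Position Prevents Accidents}
\label{sec:hop}

Let $p,p'\in4\Z\times\Z^2$ differ in all three coordinates.
The \emph{hop} from $p$ to $p'$ is the path of $G$ made of four straight segments
\[p\xrightarrow{S_1}(p_1,p'_2,p_3)\xrightarrow{S_2}(\xi,p'_2,p_3)\xrightarrow{S_3}(\xi,p'_2,p'_3)\xrightarrow{S_4}p',\]
where $\xi=p_1\pm1$ lies between $p_1$ and $p'_1$.
It stays in the box spanned by $p$ and $p'$, uses $|p_i-p'_i|$ edges of kind $i$, and ends with an edge of kind 1.

\begin{lemma}\label{lem:hop}
  Let $W\subseteq4\Z\times\Z^2$ and $M\in\N$ be such that distinct points of $W$ at distance at most $2M$ differ in all three coordinates.
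  Take a sequence of distinct points of $W$ in which consecutive points are at distance at most $M$.
  Then the hops between consecutive points form a path that visits no vertex twice and contains no other point of $W$.
\end{lemma}

\begin{proof}
  Two coordinates are constant along each segment, and each is \emph{inherited} from an end of the hop.
  Here we regard $\xi$ as inherited from $p$.
  If two segments meet, some coordinate is constant on both.
  The two points from which they inherit it are within distance $M$ of the meeting point.
  These points also agree in that coordinate (for the first coordinate, because multiples of $4$ that differ by at most $2$ are equal).
  They are therefore the same point $p$.

  The segments that inherit a given coordinate from $p$ are:
  \begin{itemize}
  \item for the first, $S_1$ and $S_3$ of the hop leaving $p$, which lie in distinct parallel planes;
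  \item for the second, $S_2$, $S_3$ and $S_4$ of the hop reaching $p$;
  \item for the third, $S_4$ of the hop reaching $p$, and $S_1$ and $S_2$ of the hop leaving $p$.
  \end{itemize}
  In the last two cases the segments are consecutive: two parallel ones joined by a perpendicular one of positive length.
  So two segments meet only if they are consecutive, and then only at their common end.
  Likewise, a point of $W$ on a segment shares a coordinate with an end of the hop and is within distance $M$ of it, so it equals that end.
\end{proof}

\subsection{One Route Fits All}
\label{sec:route}

\begin{theorem}\label{thm:3D}
  The turedo $U\in\tur{3}{1}$ satisfies $T\le U$ for all $r\ge1$ and all $T\in\tur{3}{r}$.
\end{theorem}

\begin{proof}
  Let $T=(A,Q,\delta)$.
  For $z\in\Z^3$ put $\hat z=4(z_1,z_2-z_3,z_3)$, so that $\varphi(\hat z)=(8,8,4)\otimes z$.

  \emph{The route.}
  Call a walk in $\Z^3$ \emph{diagonal} if its steps lie in $\{-1,1\}^3$.
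  For each of the six unit vectors $\mu$, the coordinates of $\hat\mu$ lie in $\{-4,0,4\}$, so there is a diagonal walk $\gamma_\mu$ of four steps from $0$ to $\hat\mu$.
  Chaining such walks gives a closed diagonal walk $\gamma=(g_0,\dots,g_J)$, with $g_0=g_J=0$, that visits every $\hat\nu$ with $\nu\in B_3(r)$ as often as we like.
  We can thus assign distinct indices $j(\nu,a)\in[1,J-1]$ to the pairs $(\nu,a)\in B_3(r)\times(A\setminus\{\bot\})$ so that $g_{j(\nu,a)}=\hat\nu$.

  Put $L=2J+48$ and $M=4L+4$.
  For $g\in\Z^3$ and a \emph{label} $\ell\in[0,L]$, define the vertex
  \[\pt{g}{\ell}=Mg+\ell\,(4,-1,1).\]
  To follow a diagonal walk $(f_0,f_1,\dots)$ \emph{from label $\ell$} is to visit
  \[\pt{f_0}{\ell},\ \pt{f_1}{\ell},\ \pt{f_1}{\ell+2},\ \pt{f_2}{\ell+2},\ \pt{f_2}{\ell+4},\ \dots,\]
  stopping as soon as the last step of the walk has been made.
  The \emph{route} of position $0$ consists of the following \emph{waypoints}:
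  \begin{enumerate}
  \item the \emph{start} $\pt{0}{L}$;
  \item the \emph{tour}, which follows $\gamma$ from label $0$ and ends at $\pt{0}{2J-2}$;
  \item the \emph{mailboxes} $\pt{0}{2j-1}$ for $j=1,\dots,J-1$;
  \item six alternative \emph{exits}, one for each unit vector $\mu$. Exit number $i\in[0,5]$ follows the corresponding $\gamma_\mu$ from label $2J+8i$.
  \end{enumerate}
  The route of position $z$ is the translate of this one by $M\hat z$, a translation that preserves $G$.
  Mailbox $(\nu,a)$ of $z$ means the one with $j=j(\nu,a)$.
  A \emph{cycle} from $z$ hops through the start, the tour, the mailboxes and one exit $\mu$ of $z$, and then to the start of $z+\mu$.
  Each of its hops joins points at distance at most $M$.
  We need three facts.

  (a) \emph{Different routes have no waypoint in common, and the set $W$ of all waypoints satisfies the hypothesis of Lemma~\ref{lem:hop}.}
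  In the route of $0$ a label is used at most twice, and then for two values of $g$ that differ by $\pm1$ in every coordinate.
  Since $4L<M$, distinct waypoints of this route differ in every coordinate modulo $4M$.
  The other routes are its translates by distinct vectors of $4M\Z^3$.
  So two waypoints that share a coordinate are copies of the same waypoint.
  They belong to the same route, and are equal, or they are at distance at least $4M$.

  (b) \emph{The tour of $z$ passes directly above mailbox $(\nu,a)$ of $z+\nu$.}
  Let $j=j(\nu,a)$ and $g=\hat z+\hat\nu$.
  The tour hops from $\pt{g}{2j-2}$ to $\pt{g}{2j}$.
  Segment $S_4$ of this hop contains $Mg+(8j-4,-2j,2j)$, and the vertex below that is $\pt{g}{2j-1}$.

  (c) \emph{All cycles use the same number of edges of each kind.}
  They are translates of each other up to the last mailbox.
  After it come four diagonal hops, each with $M$ edges of each kind, and hops that only increase the label, from $2J-3$ to $L$ in total.
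  The latter use $(L-2J+3)\cdot(4,1,1)$ edges of the three kinds, whatever the exit.

  \emph{The robot.}
  It will maintain the following invariant.
  When $T$ is in global state $(c,z,q)$, the robot is at the start of $z$ and remembers $q$, and mailbox $(\nu,a)$ of any position $z'$ is marked if and only if $c(z')=a$.

  The robot follows the tour, and by (b) it learns the pattern of $c$ around $z$.
  It now knows the transition $(q',a,\mu)$ of $T$, and whether $T$ is blocked.
  If $T$ is blocked, the robot halts at the end of the tour.
  Otherwise it replaces $q$ by $q'$ and visits the mailboxes, marking $(\nu,a)$ for every $\nu$.
  It then halts if $\mu=0$, and takes exit $\mu$ to the start of $z+\mu$ if $\mu\neq0$.
  This restores the invariant.
  The robot has to remember only a state of $T$, its progress along the cycle and the bits read on the current tour, so it has finitely many states.

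  Given a seed of $T$, start the robot and mark mailboxes as the invariant prescribes.
  The successive cycles belong to distinct positions, since $T$ never moves back to a cell it has left.
  Only the mailboxes of blank positions are visited, and these are not marked initially.
  By (a) and Lemma~\ref{lem:hop}, the run is legal.
  So Lemma~\ref{lem:robot} applies, at a scale $m$ that depends only on $T$.
  By (c), every cycle takes $U$ the same number $k$ of steps.

  \emph{The encoding.}
  Take $b=mM\,(8,8,4)$.
  Then $m\varphi(\pt{\hat z}{\ell})=b\otimes z+m\ell\,(8,0,1)$, so the slot of $\pt{\hat z}{\ell}$ lies in block $z$.
  This covers the start, the end of the tour and the mailboxes of $z$.
  Let $\alpha$ return the first letter $a$, in some fixed order, for which the top cell of the slot of mailbox $(0,a)$ holds $\star$, and $\bot$ if there is none.
  Let $\beta$ be defined when the cells above the head, within its block, spell some $w_s$.
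  It returns the state of $T$ remembered in $s$ and the letter given by $\alpha$.
  Both maps are surjective, and $\alpha$ sends the blank block to $\bot$.

  The initial global state of $U$ consists of the docked head and its word, in the block of the head of $T$, and of stars, in exactly the blocks of the non-blank cells.
  Its domain thus meets the required blocks and no others.
  As long as the robot has not halted, the invariant shows that time $kt$ of $U$ decodes to time $t$ of $T$.
  Suppose that the robot halts in the cycle begun at time $kt$.
  Then $U$ is blocked before time $k(t+1)$, docked in the block of the head of $T$, and it decodes to the global state of $T$ at time $t+1$.
  Neither global state ever changes again.
  Hence $T\le U$.
\end{proof}

\section{Discussion}
\label{sec:disc}

The two proofs rest on opposite facts about paths.
In the plane, a path drawn early separates everything that comes later.
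In space, paths with corners in general position miss each other, so a single route and all its translates can coexist.
The sizes in Theorem~\ref{thm:3D} are chosen in the order route, robot, scale $m$.
The route does not depend on $m$, so the tape never has to describe its own length.

We have treated liberal simulations only.
The turedo $U$ writes in blocks that represent blank cells, so our argument does not recover the additional fact, proved in \cite[Theorem~5]{NT}, that 3D turedos of radius 1 admit a universal turedo under the stricter \emph{rigorous} simulations.
Nor does it address the other results of \cite{NT} on rigorous and fuzzless simulations.
It would be interesting to know whether a traveling tape, confined to one block at a time, also simplifies the rigorous construction.

\end{document}
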